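\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Formality and simpliciality of complex $\vee$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin and Veselov conjectured that the hyperplane arrangement of a $\vee$-system is hereditarily free. If so, the arrangement and all of its restrictions must be $k$-formal for every $k$ in the sense of Brandt and Terao. We prove this consequence of the conjecture for every complex $\vee$-system of any rank, by constructing an explicit contracting homotopy. The same argument applies to Dunkl systems and to oriented $\vee$-systems with a unit. We also prove that every totally isotropic localization is free, and that a non-resonant $\vee$-system with real hyperplanes is simplicial, whatever its rank and the signature of its form. The freeness conjecture itself remains open.
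\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The aim of this paper is to prove structure theorems for the hyperplane arrangement of an arbitrary complex $\vee$-system, without using a list of examples. Veselov \cite{Ves} introduced $\vee$-systems to describe the solutions of the WDVV equations of the form $\sum_\alpha \alpha(x)^2\log\alpha(x)$. They have not been classified, even in rank three. Feigin and Veselov \cite{FV2} conjectured that their arrangements are hereditarily free, and checked this for the examples known to them.

We do not prove the conjecture. Our main result is that a sequence of necessary conditions for it, due to Yuzvinsky \cite{Yuz} and Brandt--Terao \cite{BT}, holds for the arrangement and for each of its restrictions. The tool is the family of operators obtained by summing the residues of the $\vee$-connection over the hyperplanes containing a given flat. The first of the conditions follows from a short calculation, which we include in this introduction.

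\subsection{Data} Let $V$ be a complex vector space of dimension $n$, and let $\A$ be a finite set of linear hyperplanes in $V$ with chosen equations $\alpha_H\in V^*$. A \emph{flat} is an intersection of elements of $\A$, with $V$ as the empty intersection, and its \emph{rank} is its codimension. For a flat $X$ we write $\A_X=\{H\in\A \mid H\supseteq X\}$ for the localization, $\A^X$ for the restriction to $X$, and $N_X\subseteq V^*$ for the annihilator of $X$.

Suppose that the \emph{canonical form}
$$G(x,y)=\sum_{H\in\A}\alpha_H(x)\alpha_H(y)$$
is non-degenerate. Let $(\cdot,\cdot)$ be the dual form on $V^*$, and let $\alpha_H^\vee\in V$ be the vector corresponding to $\alpha_H$. Then
\begin{equation}\label{unit}
\sum_{K\in\A}(\lambda,\alpha_K)\alpha_K=\lambda\quad\hbox{for all $\lambda\in V^*$.}
\end{equation}
The covectors $\alpha_H$ form a \emph{$\vee$-system} if for each flat $Y$ of rank two and each $H\in\A_Y$ there is a number $\nu(Y,H)$ with
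\begin{equation}\label{vee}
\sum_{K\in\A_Y}(\alpha_H,\alpha_K)\alpha_K=\nu(Y,H)\,\alpha_H.
\end{equation}
The system is \emph{Euclidean} if all the $\alpha_H$ are real in suitable coordinates. In general $G$ has no positivity, and it may degenerate on flats.

We call the system \emph{non-resonant} if $\sum_{H\in\A_X}(\alpha_H,\alpha_H)\neq 0$ whenever $\A_X$ is non-empty and irreducible. Every Euclidean system is non-resonant.

\subsection{Formality} An arrangement is \emph{formal}, or $2$-formal, if every linear relation among the $\alpha_H$ is a sum of relations supported on flats of rank two \cite{FR1}. It is $3$-formal if in addition the relations among these relations come from flats of rank three, and so on. It is \emph{totally formal} if every localization is $k$-formal for every $k$. The precise definitions are in section \ref{basics}. Free arrangements have all of these properties \cite{BT}, \cite{DiP}.

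\begin{theorem}\label{main}
Let $\A$ be the arrangement of a complex $\vee$-system. For every flat $X$, including $X=V$, the restriction $\A^X$ is $k$-formal for all $k\geq 2$. If the system is non-resonant, then every $\A^X$ is totally formal.
\end{theorem}

This is a special case of Corollary \ref{general}, which involves no bilinear form. That corollary also covers the Dunkl systems of Couwenberg--Heckman--Looijenga \cite{CHL} with positive weights, and the oriented $\vee$-systems of Alkadhem--Feigin \cite{AF} whose residues add up to an invertible operator. The non-degeneracy of $G$ cannot be dropped in any rank $n\geq 3$; see \ref{sharp}.

For a resonant system, Theorem \ref{main} leaves some localizations untreated. The most degenerate of these are the ones for which the form vanishes identically on $N_X$, and there we can prove freeness.

\begin{theorem}\label{isotropic}
In a complex $\vee$-system, any set of pairwise orthogonal isotropic covectors is linearly independent. Hence if $N_X$ is totally isotropic, then $\A_X$ is Boolean, and in particular free.
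\end{theorem}

\subsection{Simpliciality} The closest earlier work is that of de Borbon, Panov and Veselov \cite{BPV}. They prove that the arrangement of a Euclidean $\vee$-system is simplicial, and they classify the irreducible Euclidean systems of rank three with at most $27$ covectors. Simplicial arrangements are aspherical \cite{Del} and aspherical arrangements are formal (see \cite{FR2}), so their theorem gives the case $k=2$ of Theorem \ref{main} for Euclidean systems. Their paper does not treat complex systems. Our last theorem replaces positivity by non-resonance.

\begin{theorem}\label{simplicial}
Let $\A$ be the arrangement of a non-resonant complex $\vee$-system of any rank, and suppose that its hyperplanes are defined over the real numbers. Then $\A$ is simplicial. In particular, its complement in $V$ is a $K(\pi,1)$.
\end{theorem}

Here each $\alpha_H$ may be any complex multiple of a real covector, so that $G$ may be indefinite or non-real.

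\subsection{Proof that $\A$ is $2$-formal} Let $f_H$, for $H\in\A$, be numbers satisfying all the relations supported on flats of rank two. That is, for each flat $Y$ of rank two there is $x_Y\in V$ with $\alpha_H(x_Y)=f_H$ for all $H\in\A_Y$. We must find one vector $x$ with $\alpha_H(x)=f_H$ for all $H$. We claim that
$$x=\sum_{K\in\A}f_K\alpha_K^\vee$$
has this property. Fix $H$ and put $\nu_H=(\alpha_H,\alpha_H)$. Each $K\neq H$ contains exactly one flat $Y\subseteq H$ of rank two. Evaluating \eqref{vee} at $x_Y$ and summing over these $Y$ gives
$$\alpha_H(x)=\Big(\nu_H+\sum_{Y}\big(\nu(Y,H)-\nu_H\big)\Big)f_H.$$
Grouping the terms of \eqref{unit} in the same way, with $\lambda=\alpha_H$, shows that the coefficient of $f_H$ is $1$. This proves the claim.

\section{Relation spaces}\label{basics}

This section recalls the construction of \cite{BT} and introduces the operators that will act on it.

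\subsection{The relation complex} We define vector spaces $R_Z$, one for each flat $Z$, by induction on the rank. We write
$$C_k(\A_X)=\bigoplus_{Z\supseteq X,\ \rk Z=k}R_Z,$$
and we define maps $d:C_k(\A_X)\to C_{k-1}(\A_X)$ at the same time. Put $R_V=V^*$ and $R_H=\CC\alpha_H$. For $Z$ of rank $k\geq 2$, put
$$R_Z=\ker\big(d:C_{k-1}(\A_Z)\to C_{k-2}(\A_Z)\big).$$
For $Z$ of rank $k\geq 1$, the map $d$ on $R_Z$ is the inclusion $R_Z\subseteq C_{k-1}(\A_Z)$. On $C_0$ it is zero. This gives a complex $C_\bullet(\A)$ containing each $C_\bullet(\A_X)$ as a subcomplex. The arrangement $\A$ is \emph{$k$-formal} if
$$H_i(C_\bullet(\A))=0\quad\hbox{for $1\leq i\leq k-1$.}$$
This form of the definition is Lemma 2.5 of \cite{Toh}.

Suppose that $T\in\mathrm{End}(V^*)$ preserves the line $\CC\alpha_H$ for every $H\in\A_X$. By induction on the rank, $T$ acts on each $R_Z$ with $Z\supseteq X$, and these actions commute with $d$. The action on $R_Z$ is linear in $T$ and does not depend on $X$. If $T$ is invertible on $N_X$, then the same induction shows that it is invertible on $C_k(\A_X)$ for all $k\geq 1$.

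\subsection{Residue systems} A \emph{residue system} on $\A$ is a family of operators $\rho_H\in\mathrm{End}(V^*)$, for $H\in\A$, with the two properties below. For a flat $X$ we write $\rho_X=\sum_{H\in\A_X}\rho_H$, so that $\rho_V=0$.
\begin{enumerate}
\item[(a)] The image of $\rho_H$ lies in $\CC\alpha_H$. We allow $\rho_H=0$.
\item[(b)] If $Y$ has rank two and $H\in\A_Y$, then $\rho_Y$ preserves $\CC\alpha_H$.
\end{enumerate}
We say that the residue system is \emph{non-resonant} if $\rho_X$ is invertible on $N_X$ for every flat $X$.

Let $X\subseteq Z$ be flats. Each hyperplane in $\A_X\setminus\A_Z$ meets $Z$ in a flat of rank $\rk Z+1$, so
\begin{equation}\label{partition}
\rho_X-\rho_Z=\sum_{\substack{X\subseteq Y\subseteq Z\\ \rk Y=\rk Z+1}}(\rho_Y-\rho_Z).
\end{equation}
Taking $Z=H$ shows that $\rho_X$ preserves $\CC\alpha_H$ for every $H\in\A_X$. Therefore $\rho_X$ acts on the complex $C_\bullet(\A_X)$.

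A $\vee$-system gives a residue system by
$$\rho_H(\lambda)=(\lambda,\alpha_H)\alpha_H,$$
and \eqref{unit} says that $\sum_H\rho_H=1$. The two meanings of non-resonance agree. Indeed, if $\A_X$ is irreducible, then $\rho_X$ acts on $N_X$ by a scalar, since otherwise its eigenspaces would decompose $\A_X$. Its trace is $\sum_{H\in\A_X}(\alpha_H,\alpha_H)$. For general $X$, covectors in different components of $\A_X$ are orthogonal by \eqref{vee}, so $\rho_X$ acts on $N_X$ as the direct sum of the operators of the components.

\subsection{Restriction} For $\vee$-systems and oriented $\vee$-systems, restriction to a flat is studied in \cite{FV1} and \cite{AF}. Because we allow zero residues, the following version always lives on the whole of $\A^X$.

\begin{lemma}\label{restriction}
Let $\rho$ be a residue system on $\A$ and let $X$ be a flat. For each flat $Y\subseteq X$, the operator $\rho_Y$ induces an operator $\bar\rho_Y$ on $X^*=V^*/N_X$. The operators $\bar\rho_Z$ for $Z\in\A^X$ form a residue system on $\A^X$, and
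$$\bar\rho_Y=\sum_{Z\in\A^X,\ Z\supseteq Y}\bar\rho_Z.$$
If $\rho_Y$ is invertible on $N_Y$, then $\bar\rho_Y$ is invertible on $N_Y/N_X$.
\end{lemma}
\begin{proof}
The operator $\rho_Y$ preserves $N_Z$ for every flat $Z\supseteq Y$, because $N_Z$ is spanned by the $\alpha_H$ with $H\in\A_Z$. Taking $Z=X$ shows that $\bar\rho_Y$ is defined and gives the last assertion. The image of $\rho_Z$ lies in $N_Z$. This gives (a), and also $\bar\rho_X=0$. The displayed formula now follows from \eqref{partition} applied to $Y\subseteq X$. Finally (b) holds because $\bar\rho_Y$ preserves the line $N_Z/N_X$ for each $Z\in\A^X$ containing $Y$.
\end{proof}

\section{A contracting homotopy}

In this section we show that $\rho_X$ acts null-homotopically on $C_\bullet(\A_X)$, and we prove Theorems \ref{main} and \ref{isotropic}. The idea of computing a Laplacian as a sum of local Laplacians goes back to Garland \cite{Gar}. Pairs of maps running up and down the lattice of flats, like our $d$ and $h$, also occur in the quiver description of $D$-modules on arrangements by Khoroshkin and Varchenko \cite{KV}. We use no results from these papers.

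\subsection{Construction}

\begin{theorem}\label{homotopy}
Let $\rho$ be a residue system on $\A$. For every flat $X$ there are linear maps $h^X:C_k(\A_X)\to C_{k+1}(\A_X)$, for $k\geq 0$, with
\begin{equation}\label{laplace}
d\,h^X+h^X d=\rho_X.
\end{equation}
\end{theorem}
\begin{proof}
For each flat $Y$ of rank $k+1$ we will define a map $h_Y:C_k(\A)\to R_Y$ that vanishes on the summands $R_Z$ with $Z\not\supseteq Y$. On $C_k(\A_X)$ we then put
$$h^X=\sum_{Y\supseteq X,\ \rk Y=k+1}h_Y.$$
We construct these maps and prove \eqref{laplace} on $C_k(\A_X)$, for all $X$ at once, by induction on $k$. For $k=0$, take $h_H=\rho_H:V^*\to\CC\alpha_H$. Then \eqref{laplace} is the definition of $\rho_X$.

Now let $k\geq 1$ and let $Y$ have rank $k+1$. For $r\in C_k(\A_Y)$ put
\begin{equation}\label{hdef}
h_Y(r)=\rho_Y r-h^Y(dr)\in C_k(\A_Y).
\end{equation}
By the inductive hypothesis, $dh^Y(dr)=\rho_Y\,dr-h^Y(ddr)=d(\rho_Y r)$. So $h_Y(r)$ lies in the kernel of $d$ on $C_k(\A_Y)$, which is $R_Y$.

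To prove \eqref{laplace}, take $r\in R_Z$ with $Z\supseteq X$ of rank $k$. We first examine the terms $h_{Z'}(dr)$ for flats $Z'\supseteq X$ of rank $k$.

For $Z'=Z$ we have
\begin{equation}\label{diagonal}
h_Z(dr)=\rho_Z r.
\end{equation}
If $k=1$ this is the definition of $h_Z$. If $k\geq 2$ it follows from \eqref{hdef} one degree lower, because $ddr=0$ and $d$ is the inclusion of $R_Z$ in $C_{k-1}(\A_Z)$.

For $Z'\neq Z$, the term $h_{Z'}(dr)$ vanishes unless $Z$ and $Z'$ lie in a common flat of rank $k-1$. In that case they are distinct hyperplanes of that flat. So $Z\cap Z'$ is the unique flat of rank $k+1$ contained in both, and it contains $X$.

Let $Y$ run over the flats of rank $k+1$ with $X\subseteq Y\subseteq Z$. Using the last paragraph together with \eqref{hdef}, \eqref{diagonal} and \eqref{partition}, we compute
\begin{align*}
dh^X(r)&=\sum_Y\Big(\rho_Y r-\sum_{Z'\supseteq Y}h_{Z'}(dr)\Big)\\
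&=\sum_Y(\rho_Y-\rho_Z)r-\sum_{Z'\supseteq X,\ Z'\neq Z}h_{Z'}(dr)\\
&=(\rho_X-\rho_Z)r-\big(h^X(dr)-\rho_Z r\big)\\
&=\rho_X r-h^X(dr).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{general}
Let $\rho$ be a residue system on $\A$, and let $Y\subseteq X$ be flats. If $\rho_Y$ is invertible on $N_Y$, then $(\A^X)_Y$ is $k$-formal for all $k\geq 2$.
\end{corollary}
\begin{proof}
By Lemma \ref{restriction} we may assume that $X=V$. For $i\geq 1$ the operator $\rho_Y$ is invertible on $C_i(\A_Y)$, and hence on its subquotient $H_i(C_\bullet(\A_Y))$. By Theorem \ref{homotopy} it acts there by zero. So this homology group vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{main}} Since $G$ is non-degenerate, the origin is a flat, and its operator is the identity by \eqref{unit}. Corollary \ref{general} with $Y=\{0\}$ gives the first assertion. If the system is non-resonant, the corollary applies to every flat $Y\subseteq X$, and this gives the second.

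\subsection{Proof of Theorem \ref{isotropic}} Let $B$ be a set of pairwise orthogonal isotropic covectors of the system, and let $U$ be its span. Suppose that some $\alpha\in B$ lies in the span of $B\setminus\{\alpha\}$. We will show that
$$\sum_{K\in\A}(\alpha,\alpha_K)\alpha_K=0,$$
contradicting \eqref{unit}.

The covectors $\alpha_K\in U$ contribute nothing. Group the others according to the space $P=U+\CC\alpha_K$. Fix one such $P$ and choose $b\in P\setminus U$. Each covector of the system in $P\setminus U$ has the form $t(b+u)$ with $t\neq 0$ and $u\in U$, and different covectors give different $u$. Put $c(u)=t^2$ for these $u$, and $c(u)=0$ for all other $u\in U$. The contribution of $P$ to the sum is
\begin{equation}\label{contribution}
(\alpha,b)\sum_{u\in U}c(u)(b+u).
\end{equation}
We may assume that $(\alpha,b)\neq 0$. By the choice of $\alpha$, there is then some $\alpha'\in B\setminus\{\alpha\}$ with $(\alpha',b)\neq 0$.

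Let $\gamma$ be $\alpha$ or $\alpha'$, and let $c(u)\neq 0$. Apply \eqref{vee} to $\gamma$ and the plane spanned by $\gamma$ and $b+u$, and reduce modulo $U$. The result is
$$(\gamma,b)\sum_{s\in\CC}c(u+s\gamma)=0.$$
So $c$ has sum zero along every affine line in $U$ parallel to $\gamma$. It follows that $\sum_u c(u)=0$ and $\sum_u c(u)u\in\CC\gamma$. Since $\CC\alpha\cap\CC\alpha'=0$, the expression \eqref{contribution} vanishes. This finishes the proof.

\section{Simpliciality}

Throughout this section the $\vee$-system is non-resonant. We reduce Theorem \ref{simplicial} to rank three, where it follows from a Chern class calculation. The planes of commuting symmetric $3\times 3$ matrices that appear below are the points of the quintic del Pezzo threefold; see \cite{IM}. For the log Chern numbers of line arrangements, and the relation between slope $5/2$ and simpliciality, see \cite{Hir} and \cite{EFU}.

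\subsection{Localizations and restrictions}

\begin{lemma}\label{minors}
For every flat $X$, both $\A_X$ (in $V/X$) and $\A^X$ are arrangements of non-resonant $\vee$-systems.
\end{lemma}
\begin{proof}
Suppose that a non-resonant residue system has sum $1$ and is self-adjoint for some non-degenerate symmetric form. Then $\rho_H(\lambda)=c_H(\lambda,\alpha_H)\alpha_H$ with $c_H\neq 0$, and the covectors $\sqrt{c_H}\,\alpha_H$ form a non-resonant $\vee$-system. So it suffices to produce such residue systems.

The operator $\rho_X$ is self-adjoint, maps $V^*$ into $N_X$, and is invertible on $N_X$. Hence $V^*=N_X\oplus\ker\rho_X$ is an orthogonal direct sum, and the form is non-degenerate on both summands.

For the restriction, identify $X^*$ with $\ker\rho_X$. Each $\rho_Z$ with $Z\subseteq X$ preserves $N_X$, and therefore also its orthogonal complement. So the residue system of Lemma \ref{restriction} is self-adjoint. By that lemma it is non-resonant and has sum $1$.

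For the localization, $N_X$ is the orthogonal direct sum of the eigenspaces of $\rho_X$ on it. Each $\alpha_H$ with $H\in\A_X$ lies in one of them, and $\rho_H$ vanishes on the others. Dividing $\rho_H|_{N_X}$ by the corresponding eigenvalue gives a residue system with the required properties.
\end{proof}

\subsection{Commuting planes} In this subsection and the next, $n=3$. Let $\mathfrak p$ be the space of traceless $G$-self-adjoint operators on $V$, and let $\mathfrak k$ be the space of skew-adjoint operators. Their dimensions are $5$ and $3$.

\begin{lemma}\label{centralizer}
A two-dimensional subspace $\mathfrak a\subseteq\mathfrak p$ of commuting operators is its own centralizer in $\mathfrak p$.
\end{lemma}
\begin{proof}
It suffices to find $M\in\mathfrak a$ whose eigenspaces are all one-dimensional. The centralizer of such an $M$ in $\mathrm{End}(V)$ has dimension three, so it equals $\CC\oplus\mathfrak a$.

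Take a basis $M_1,M_2$ of $\mathfrak a$, and suppose that neither element has this property. Then $M_i$ differs by a scalar from an operator $B_i:x\mapsto G(u_i,x)u_i$, and $u_1,u_2$ are linearly independent. Since $B_1$ and $B_2$ commute, $G(u_1,u_2)=0$. For $t\neq 0$ the operator $B_1+tB_2$ has rank two, and its eigenvalues on its image are $G(u_1,u_1)$ and $tG(u_2,u_2)$. It has a two-dimensional eigenspace only if these are equal and non-zero, which happens for at most one $t$. For any other $t\neq 0$ we may take $M=M_1+tM_2$.
\end{proof}

\subsection{Rank three} Regard $\A$ as a set of $N$ lines in $\PP(V)$, and write $m_p$ for the number of lines through an intersection point $p$. Let $S$ be the blow-up of $\PP(V)$ at the points with $m_p\geq 3$, let $D$ be the reduced total transform of the lines, and let $\T=T_S(-\log D)$.

Let $r_H:x\mapsto\alpha_H(x)\alpha_H^\vee$ be the transpose of $\rho_H$. Since $\sum_H r_H=1$, the traceless parts of the $r_H$ have sum zero. Hence
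$$\Phi=\sum_{H\in\A}\Big(r_H-\frac{\tr r_H}{3}\Big)\frac{d\alpha_H}{\alpha_H}$$
is a logarithmic form on $S$, that is, a map $\Phi:\T\to\mathfrak p\otimes\OO_S$. By \eqref{vee} and self-adjointness, $r_H$ commutes with $\sum_{K\in\A_Y}r_K$ for each flat $Y\subseteq H$ of rank two. These are Kohno's relations, which are equivalent to $\Phi\wedge\Phi=0$ (\cite{Koh}; see \cite[Section 2]{FV2}). So $\Phi$ maps each fiber of $\T$ to a space of commuting operators.

\begin{lemma}\label{injective}
The map $\Phi$ is injective on every fiber of $\T$.
\end{lemma}
\begin{proof}
Let $s\in S$ lie over $[x]\in\PP(V)$. Choose $K$ with $\alpha_K(x)\neq 0$ and work in the chart $\alpha_K=1$. Let $\tau\in\T_s$, and let $t_H$ be the value of $d\alpha_H/\alpha_H$ on $\tau$. Local coordinates at $s$ adapted to $D$ can be chosen, up to additive constants, among the ratios $\alpha_H/\alpha_{H'}$. So $\tau=0$ if all the $t_H$ are equal.

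Suppose that $\Phi(\tau)=0$. Then $\sum t_Hr_H$ is a scalar, and after adding one constant to all the $t_H$ we have $\sum t_Hr_H=0$. We show that all the $t_H$ now vanish.

First suppose that $[x]$ was not blown up. There is a vector $u\in V$ with $t_H\alpha_H(x)=\alpha_H(u)$ for all $H$, namely the tangent vector underlying $\tau$ plus a multiple of $x$. Then
$$0=\sum_H t_Hr_H(x)=\sum_H r_H(u)=u.$$
So $t_H=0$ whenever $x\notin H$. At most two hyperplanes remain, and their operators $r_H$ are linearly independent, so their $t_H$ vanish too.

Now suppose that $s$ lies on an exceptional curve. The $t_H$ with $x\notin H$ then have a common value $t$, and $0=\sum t_Hr_H(x)=tx$ gives $t=0$. Choose coordinates $(e,w)$ at $s$ in which the blow-down is $x+e(y+wy')$, where $y,y'$ is a basis of $K$. For $H\ni x$ we have $\alpha_H=e\,\alpha_H(y+wy')$. So there is $u\in K$ with $t_H\alpha_H(y)=\alpha_H(u)$ for all such $H$, and
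$$0=\sum_{H\ni x}t_Hr_H(y)=\sum_{H\ni x}r_H(u).$$
By non-resonance the kernel of $\sum_{H\ni x}r_H$ is $\CC x$, so $u=0$. Thus $t_H=0$ except possibly for one hyperplane containing both $x$ and $y$. That coefficient vanishes as well, since $r_H\neq 0$.
\end{proof}

\begin{lemma}\label{melchior}
We have $\sum_p(m_p-3)=-3$.
\end{lemma}
\begin{proof}
Put $L=\wedge^2\T^*$. Define maps $a:\mathfrak p\otimes\OO_S\to\mathfrak k\otimes\T^*$ and $b:\mathfrak k\otimes\T^*\to\mathfrak p\otimes L$ by
$$a(M)(\tau)=[\Phi(\tau),M],\qquad b(\psi)(\tau,\tau')=[\Phi(\tau),\psi(\tau')]-[\Phi(\tau'),\psi(\tau)].$$
The values of $\Phi$ commute, so $ba=0$. By Lemmas \ref{centralizer} and \ref{injective}, the map $a$ has rank three at every point and has kernel $\T$. With respect to the trace form and the wedge product, $b$ is the transpose of $a$ up to sign. So $b$ also has rank three, and its cokernel is $\T^*\otimes L$. As $\mathfrak k\otimes\T^*$ has rank six, we obtain an exact sequence
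$$0\longrightarrow\T\longrightarrow\OO_S^{\oplus 5}\longrightarrow(\T^*)^{\oplus 3}\longrightarrow L^{\oplus 5}\longrightarrow\T^*\otimes L\longrightarrow 0.$$
Write $c_i=c_i(\T^*)$ and $\ch_2=(c_1^2-2c_2)/2$. The alternating sum of the second Chern characters is
$$\ch_2+3\ch_2-\tfrac52c_1^2+(\ch_2+2c_1^2)=2c_1^2-5c_2,$$
so $2c_1^2=5c_2$. On the other hand, $c_1=K_S+D$ and $c_2$ is the Euler characteristic of $S\setminus D$. Using $\sum_p m_p(m_p-1)=N(N-1)$, we find
$$c_1^2=(N-3)^2-\sum_p(m_p-2)^2=9-5N+\sum_p(3m_p-4)$$
and $c_2=3-2N+\sum_p(m_p-1)$. Therefore $2c_1^2-5c_2=3+\sum_p(m_p-3)$.
\end{proof}

\subsection{Proof of Theorem \ref{simplicial}} We argue by induction on $n$, the cases $n\leq 2$ being clear. Let $n=3$. The lines cut the real projective plane into polygons $F$, each with $s(F)\geq 3$ sides. Euler's formula gives
$$\sum_F(s(F)-3)=-3-\sum_p(m_p-3).$$
By Lemma \ref{melchior} the right side is zero, so every $F$ is a triangle.

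Let $n\geq 4$. The closure of a chamber is the cone over a polytope $P$ of dimension $n-1$. The cone of $P$ at a vertex is a closed chamber of the localization at a one-dimensional flat. By Lemma \ref{minors} and induction this cone is simplicial, so $P$ is a simple polytope. Each two-dimensional face of $P$ comes from a chamber of the restriction to a three-dimensional flat. By Lemma \ref{minors} and the case $n=3$, it is a triangle.

In a simple polytope, any two edges at a vertex lie in a common two-dimensional face. Hence any two neighbors of a vertex of $P$ are adjacent. The graph of $P$ is connected and regular of degree $n-1$, so it is the complete graph on $n$ vertices, and $P$ is a simplex. The last assertion is Deligne's theorem \cite{Del} that the complexified complement of a simplicial arrangement is aspherical.

\section{Examples}

\subsection{Dunkl systems} Let $V$ carry a positive definite Hermitian form, let $\pi_H$ be the orthogonal projection with kernel $H$, and let $\kappa_H>0$. These data form a Dunkl system \cite{CHL} if, for each flat $Y$ of rank two, the sum $\sum_{H\in\A_Y}\kappa_H\pi_H$ commutes with each of its terms. The transposes of the $\kappa_H\pi_H$ then form a residue system. It is non-resonant, because $\sum_{H\in\A_X}\kappa_H\pi_H$ is positive definite on the orthogonal complement of $X$. Corollary \ref{general} gives:

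\begin{corollary}
Every restriction of the arrangement of a Dunkl system with positive weights is totally formal.
\end{corollary}

For complex reflection arrangements this also follows from hereditary freeness, whose case-by-case verification was completed by Hoge and R\"ohrle \cite{HR}.

\subsection{Oriented $\vee$-systems} An oriented $\vee$-system \cite{AF} attaches a vector $a_H\in V$ to each $\alpha_H$, subject to two conditions on each flat of rank two. The first of them says exactly that $\rho_H(\lambda)=\lambda(a_H)\alpha_H$ is a residue system. So if $\sum_H\rho_H$ is invertible, then every restriction of the arrangement is $k$-formal for all $k$. The second condition is not needed.

\subsection{The family $A_n(c)$} The covectors $\sqrt{c_ic_j}\,(x_i-x_j)$, for $0\leq i<j\leq n$, form a $\vee$-system when the $c_i$ and their sum are non-zero \cite{CV}. This system is non-resonant exactly when no sum of two or more distinct $c_i$ vanishes. Thus non-resonance holds for generic complex $c$, and for generic real $c$ of any signs.

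\subsection{Vanishing canonical form}\label{sharp} In \cite{FV1} and \cite{FV2}, condition \eqref{vee} is also considered for a non-degenerate form $(\cdot,\cdot)$ given in advance, with $G$ allowed to be zero. A non-free example of this kind in rank three appears in \cite{FV2}. We show that even formality fails in this setting, in every rank $n\geq 3$.

Put $c_0=-(n+1)$ and $c_1=\cdots=c_{n+1}=1$. These numbers have sum zero, and no proper non-empty subfamily has sum zero. Let $\ell=\sum_i c_ix_i$ and
$$V=\{x\in\CC^{n+2}\mid \ell(x)=0\}/\CC(1,\dots,1).$$
The form $\sum_i c_ix_i^2$ descends to a non-degenerate form on $V$. Consider the covectors $\alpha_{ij}=\sqrt{c_ic_j}\,(x_i-x_j)$. We have $V^*=\widetilde U/\CC\ell$, where $\widetilde U$ is the span of the $x_i-x_j$ in $(\CC^{n+2})^*$.

A graph with at most three edges on $n+2\geq 5$ vertices is disconnected, so $\ell$ is not in the span of any three of the $\alpha_{ij}$. Hence the flats of rank two are those of the braid arrangement. Covectors with disjoint pairs of indices are orthogonal, and on the plane with indices $i,j,k$ condition \eqref{vee} holds with $\nu=c_i+c_j+c_k$. The sum of all the operators $\rho_H$ is the scalar $\sum_i c_i=0$, so $G=0$. The relations supported on flats of rank two span exactly the relations that hold in $\widetilde U$. Therefore
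$$H_1(C_\bullet(\A))\cong\CC\ell\neq 0,$$
and $\A$ is neither formal nor free.

Theorems \ref{main} and \ref{isotropic} do not by themselves exclude a non-formal arrangement as a resonant localization of a $\vee$-system with $G$ non-degenerate. The conjecture of Feigin and Veselov predicts a positive answer to the following question.

\begin{question}
Is the arrangement of every resonant $\vee$-system totally formal?
\end{question}

\end{document}
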